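\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\title[Coefficient recovery under nonlocal attenuation]{A short proof of the recovery of time-dependent coefficients under space-time nonlocal attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kian and Uhlmann showed that the time-dependent coefficients of a wave equation damped by a Caputo derivative and a fractional Laplacian are determined by sources and observations separated in space and in time. We give a shorter, self-contained proof of their theorem. It is based on the closed space of all square integrable sources to which two media respond identically. By studying the orthogonal complement of this space, we avoid the adjoint problem, the Green formula for weak solutions and all high-frequency estimates. The argument also requires less regularity of the coefficients.

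\smallskip
\noindent{\bf Mathematics subject classification 2020:} 35R30, 35L20, 26A33.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix $n\geq2$, $T>0$, $\alpha\in(0,1)$, $s\in(0,1/2]$ and $R_1>R_0>0$, and write
$$M=(0,T)\times\R^n,\qquad B_r=\{x\in\R^n:\ |x|<r\},\qquad E=\R^n\setminus\overline{B_{R_0}}.$$
We call a collection $(a,B,c,d,e)$ of real coefficients on $[0,T]\times\R^n$ \emph{admissible} if $a$ is a symmetric, uniformly positive definite $n\times n$ matrix of class $C^1$, $c$ is a positive function of class $C^1$, the $\R^{1+n}$-valued field $B$ and the functions $d,e$ are continuous, and
\begin{equation}\label{coe}
a=\mathrm{Id},\ B=0,\ c=1\quad\text{for }|x|>R_0,\qquad\quad d=e=0\quad\text{for }|x|>R_1.
\end{equation}
To such a collection we attach the operators
$$Pu=c^{-2}\partial_t^2u-\nabla_x\cdot(a\nabla_xu)+B\cdot\nabla_{t,x}u,\qquad Lu=Pu+d\,\partial_t^\alpha u+e\,(-\Delta)^su,$$
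where $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$ in the variable $x$ and
$$\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-r)^{-\alpha}\partial_ru(r)\,dr$$
is the Caputo derivative. For $F\in L^2(M)$, the initial value problem
\begin{equation}\label{ivp}
Lu=F\ \text{ in }M,\qquad u(0,\cdot)=\partial_tu(0,\cdot)=0
\end{equation}
has exactly one solution in $X:=C([0,T];H^1(\R^n))\cap C^1([0,T];L^2(\R^n))$; see Proposition~\ref{p1}. Given $\epsilon\in(0,T)$ and nonempty open sets $\mathcal O_1,\mathcal O_2\subset E$, which may be disjoint, the measurements are described by the map
$$\Lambda_{a,B,c,d,\epsilon}:\ C_0^\infty((0,\epsilon)\times\mathcal O_1)\ni F\longmapsto u|_{(T-\epsilon,T)\times\mathcal O_2}.$$
The coefficient $e$ is regarded as known, and the question is the following.

\begin{itemize}
\item[{\bf(IP)}] {\em Does $\Lambda_{a,B,c,d,\epsilon}$ determine $(a,B,c,d)$, however small $\epsilon$ is?}
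\end{itemize}

Without attenuation, time dependence of the coefficients is a serious obstacle in problems of this kind. The boundary control method \cite{B} was extended in \cite{Es} under an assumption of analyticity in time, general time-dependent potentials were recovered in \cite{AFO} under curvature bounds, and the determination of Lorentzian geometry in \cite{KLU} makes use of a nonlinearity. Nonlocal equations behave differently. In \cite{GSU}, unique continuation for $(-\Delta)^s$ was combined with a duality argument to obtain Runge approximation and to solve the fractional Calder\'on problem. That scheme was later applied to local perturbations of $(-\Delta)^s$ in \cite{CLR,CMRU} and to operators that are fractional in both space and time in \cite{Li}. The memory of fractional time derivatives was used in \cite{KJ,JK} to recover sources from late observations.

Problem {\bf(IP)} was introduced and solved by Kian and Uhlmann \cite{KU}, whose proof is the only one we know of. They first show, by alternating continuation in space and in time, that two media with the same data produce the same waves. They then develop a well-posedness theory for the backward adjoint equation, solve that equation with a source built from the difference of the two operators, and use a Green formula and a second continuation argument to show that this source vanishes. Finally they separate the coefficients by means of rapidly oscillating test functions. Our purpose is to show that, once the two continuation arguments are applied to the right objects, the rest of this apparatus is unnecessary.

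The theorem is stated in Section~\ref{s2}, where we also compare the two proofs. Section~\ref{s3} treats the forward problem and the continuation properties of the two nonlocal operators, and Section~\ref{s4} contains the proof of the theorem.

\section{Main result}\label{s2}

Let $\delta\in(0,T)$ and let $Q\subset(T-\delta,T)\times\mathcal O_2$ be an open set whose projection on the time axis is all of $(T-\delta,T)$. Let $U\subset E$ and $V_1,V_2\subset\mathcal O_1$ be nonempty open sets.

\begin{thm}\label{t1}
Let $(a_\ell,B_\ell,c_\ell,d_\ell,e)$, $\ell=1,2$, be admissible, with $d_1=d_2$ on $[0,T]\times E$. Suppose that
\begin{align}
e&\neq0\quad\text{at every point of }\ Q\cup\big([0,T]\times(U\cup B_{R_0})\big),\label{h1}\\
d_1&\neq0\quad\text{at every point of }\ (\{T\}\times U)\cup([0,T]\times V_2),\label{h2}\\
d_1&=0\quad\text{on }\ Q\cup([0,T]\times V_1).\label{h3}
\end{align}
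If $\Lambda_{a_1,B_1,c_1,d_1,\epsilon}=\Lambda_{a_2,B_2,c_2,d_2,\epsilon}$ for some $\epsilon\in(0,T)$, then
$$a_1=a_2,\qquad B_1=B_2,\qquad c_1=c_2,\qquad d_1=d_2.$$
\end{thm}

This statement contains \cite[Theorem 2.1]{KU}. There, $Q$ is a tube
$$\{(t,x):\ T-\delta<t<T,\ |x-\gamma(t)|<\tau(t)\}\subset(T-\delta,T)\times\mathcal O_2$$
with $\gamma$ and $\tau>0$ continuous, the conditions \eqref{h1}--\eqref{h2} are imposed with uniform lower bounds, and it is assumed in addition that $c_\ell\in C^2$ and $B_\ell,d_\ell,e\in C^1$.

The idea of the proof is as follows. Let $L_1,L_2$ be the two operators and let $N\subset L^2(M)$ be the closed space of sources for which the two solutions of \eqref{ivp} coincide. A test function $\phi$ satisfies $L_1\phi=L_2\phi$ exactly when $L_1\phi\in N$, and we use this equivalence in both directions. Test functions supported over $E$ give elements of $N$ at no cost, and orthogonality to these elements is the only equation needed to propagate the zeros of a function $v\in N^\perp$. The outcome is $ev=0$. This places $L_1\phi$ in $N$ for test functions supported over $B_{R_0}$, so the two operators agree there as well.

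We keep from \cite{KU} the continuation scheme: our Step~1 is their Step~1, and our Step~2 visits the sets $V_1,V_2$ in the same order as theirs. The simplifications are these.
\begin{enumerate}
\item The function $v$ is merely an element of $L^2(M)$, and it is only ever paired with $L_1\phi$ for smooth $\phi$, or with a source. Hence we need neither the solvability of the adjoint problem \cite[Proposition 3.2]{KU}, nor the fractional integration by parts formulas \cite[Lemma 3.1]{KU}, nor a Green formula between two weak solutions. This also explains why less regularity suffices.
\item We identify $d$ first, by evaluating $L_1\phi-L_2\phi$ after $\phi$ has been switched off. What is left is an identity between differential operators. This replaces the asymptotic analysis in Steps~3 and~4 of \cite{KU}.
\item The unique continuation theorem and the memory theorem, which are taken from other papers in \cite[Propositions 3.3 and 3.4]{KU}, are both derived here, in the form required, from one elementary lemma.
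\end{enumerate}

\section{Preliminary properties}\label{s3}

Apart from elementary analysis, we rely on two standard facts, recalled where they are used: the energy theory of the wave equation and the singular integral formula for $(-\Delta)^s$. Functions are real valued, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(M)$.

\subsection{Forward problem}

As in \cite[Proposition 3.1]{KU}, we treat the attenuation as a perturbation of Volterra type.

\begin{prop}\label{p1}
For admissible coefficients and $F\in L^2(M)$, problem \eqref{ivp} has a unique solution $u=SF\in X$, and the linear map $S:L^2(M)\to X$ is bounded.
\end{prop}

\begin{proof}
Put $\norm{u}_t=\sup_{0\leq r\leq t}\big(\norm{u(r)}_{H^1}+\norm{\partial_tu(r)}_{L^2}\big)$. The matrix $c^2a$ is symmetric, uniformly positive definite, of class $C^1$ and constant for large $|x|$. By \cite[Chap.~3, Theorems 8.1 and 8.2]{LM}, for each $f\in L^2(M)$ the equation $\partial_t^2w-\nabla_x\cdot(c^2a\nabla_xw)=f$ therefore has a unique solution $w=Gf\in X$ with zero Cauchy data, and the energy inequality $\norm{Gf}_t^2\leq C\int_0^t\norm{f(r)}_{L^2}^2\,dr$ holds. After multiplication by $c^2$, problem \eqref{ivp} is thus equivalent to $u+GKu=G(c^2F)$, where
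$$Ku=\nabla_x(c^2)\cdot a\nabla_xu+c^2\big(B\cdot\nabla_{t,x}u+d\,\partial_t^\alpha u+e\,(-\Delta)^su\big).$$
Since $\alpha<1$ and $2s\leq1$, we have $\norm{Ku(t)}_{L^2}\leq C\norm u_t$, so that $\norm{GKu}_t^2\leq C_1\int_0^t\norm u_r^2\,dr$. By induction, $\norm{(GK)^ku}_t^2\leq\frac{(C_1t)^k}{k!}\norm u_T^2$. The Neumann series then gives a bounded inverse of $I+GK$ on $X$.
\end{proof}

\subsection{Unique continuation and memory effect}

Outside the support of the function on which they act, both nonlocal operators have a power of the distance as kernel. Precisely, there are constants $\kappa,\kappa'>0$ such that
\begin{align}
(-\Delta)^sh(y)&=-\kappa\int_{\R^n}|x-y|^{-n-2s}h(x)\,dx,&&y\in\R^n\setminus\supp h,\label{kx}\\
\partial_t^\alpha g(t)&=-\kappa'\int_0^t|t-r|^{-1-\alpha}g(r)\,dr,&&t\in(0,T)\setminus\supp g,\label{kt}
\end{align}
for $h\in C_0^\infty(\R^n)$ and for $g\in C^1([0,T])$ with $g(0)=0$. The first identity is the singular integral formula \cite[Section 3]{DPV}. The second, with $\kappa'=\alpha/\Gamma(1-\alpha)$, follows from an ordinary integration by parts.

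The next lemma is classical in substance and goes back to Riesz \cite{Ri}; compare \cite[Theorem 1.2]{GSU}. Its proof uses known devices: differentiation of the kernel followed by polynomial approximation, as in \cite{IM}, and a passage to the heat kernel, as in \cite{FGKU}.

\begin{lem}\label{l1}
Let $m\geq1$, $\beta>m$, and let $f\in L^2(\R^m)$ vanish in a nonempty open set $W$. If $\int_{\R^m}|x-y|^{-\beta}f(y)\,dy=0$ for all $x\in W$, then $f=0$.
\end{lem}

\begin{proof}
For $x\in W$ the integral converges absolutely and can be differentiated under the integral sign. We have $\Delta_x|x-y|^{-\mu}=\mu(\mu+2-m)|x-y|^{-\mu-2}$, with a nonzero factor when $\mu\geq\beta$. Applying powers of $\Delta_x$, we find
$$\int_{\R^m}p\big(|x-y|^{-2}\big)\,|x-y|^{-\beta}f(y)\,dy=0,\qquad x\in W,$$
for every polynomial $p$. For fixed $x\in W$, the quantity $|x-y|^{-2}$ is bounded on $\supp f$, so the Weierstrass theorem extends this identity to every $p\in C([0,\infty))$. The choice $p(z)=z^{-\beta/2}\exp(-1/z)$, $p(0)=0$, shows that $\exp(-|\cdot|^2)*f$ vanishes in $W$. This convolution extends to an entire function, so it vanishes on $\R^m$. The Fourier transform of a Gaussian has no zeros, and hence $f=0$.
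\end{proof}

\begin{prop}\label{p2}
Let $w\in L^2(M)$ vanish in an open set $\omega\subset M$.
\begin{itemize}
\item[(i)] If $\langle w,(-\Delta)^s\phi\rangle=0$ for all $\phi\in C_0^\infty(\omega)$, that is, if $(-\Delta)^sw=0$ in $\omega$, then $w=0$ in $J\times\R^n$, where $J$ is the projection of $\omega$ on the time axis.
\item[(ii)] If $\omega=(T-\eta,T)\times W$ with $\eta\in(0,T)$, $w\in X$, $w(0,\cdot)=0$, and $\partial_t^\alpha w=0$ in $\omega$, then $w=0$ in $(0,T)\times W$.
\item[(iii)] If $\omega=(0,\eta)\times W$ with $\eta\in(0,T)$, and $\langle w,\partial_t^\alpha\phi\rangle=0$ for all $\phi\in C_0^\infty(\omega)$, then $w=0$ in $(0,T)\times W$.
\end{itemize}
\end{prop}

\begin{proof}
In (i), we may suppose that $\omega=J\times W$, since $\omega$ is a countable union of open boxes. Let $\chi\in C_0^\infty(J)$ and $f=\int_0^T\chi(t)w(t,\cdot)\,dt\in L^2(\R^n)$, so that $f=0$ in $W$. For $h\in C_0^\infty(W)$, formula \eqref{kx} gives
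$$0=\langle w,\chi\,(-\Delta)^sh\rangle=-\kappa\int_Wh(x)\int_{\R^n}|x-y|^{-n-2s}f(y)\,dy\,dx.$$
The inner integral therefore vanishes in $W$, and $f=0$ by Lemma~\ref{l1}. As $\chi$ is arbitrary, (i) follows.

In (ii) and (iii), let $h\in C_0^\infty(W)$ and $f(t)=\int w(t,x)h(x)\,dx$, extended by zero outside $[0,T]$. On the interval $J=(T-\eta,T)$, respectively $J=(0,\eta)$, we have $f=0$, and we set $\Phi(t)=\int_\R|t-r|^{-1-\alpha}f(r)\,dr$ for $t\in J$. In case (ii), $f$ is supported to the left of $J$, and \eqref{kt} gives $0=\partial_t^\alpha f=-\kappa'\Phi$ on $J$. In case (iii), $f$ is supported to the right of $J$, and \eqref{kt} applied to $\chi\in C_0^\infty(J)$ gives $0=\langle w,h\,\partial_t^\alpha\chi\rangle=-\kappa'\int_J\chi\Phi\,dt$. In both cases $\Phi=0$ on $J$, so $f=0$ by Lemma~\ref{l1} with $m=1$. As $h$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

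Denote by $P_\ell$, $L_\ell$, $S_\ell$ the operators corresponding to the two collections of coefficients, and write $d=d_1$ and $\Box=\partial_t^2-\Delta$. By Proposition~\ref{p1},
$$N=\{F\in L^2(M):\ S_1F=S_2F\}$$
is a closed subspace of $L^2(M)$. If $\phi\in C_0^\infty(M)$, then $L_1\phi\in L^2(M)$ and $S_1L_1\phi=\phi$ by uniqueness. Consequently
\begin{equation}\label{key}
L_1\phi\in N\iff S_2L_1\phi=\phi\iff L_1\phi=L_2\phi.
\end{equation}
We proceed in three steps.

\medskip
\textbf{Step 1.} We claim that $C_0^\infty((0,\epsilon)\times\mathcal O_1)\subset N$. Let $F$ be such a source and put $u=S_1F-S_2F\in X$. The equality of the data means that $u=0$ in $(T-\epsilon,T)\times\mathcal O_2$. The two equations have the same coefficients over $E$, so $\Box u+d\,\partial_t^\alpha u+e\,(-\Delta)^su=0$ in $(0,T)\times E$. Thus, in any open set $\omega\subset(0,T)\times E$ where $u$ vanishes,
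\begin{equation}\label{eu}
d\,\partial_t^\alpha u+e\,(-\Delta)^su=0.
\end{equation}
By \eqref{h2} and continuity, we can shrink $U$ and choose $0<\eta<\min(\epsilon,\delta)$ so that $d$ has no zero in $(T-\eta,T)\times U$. We use \eqref{eu} on three sets in turn.
\begin{itemize}
\item On $\omega=Q\cap\{t>T-\eta\}$ we have $d=0$ and $e\neq0$, so $(-\Delta)^su=0$. Proposition~\ref{p2}(i) gives $u=0$ in $(T-\eta,T)\times\R^n$.
\item On $\omega=(T-\eta,T)\times U$ we now have $(-\Delta)^su=0$ and $d\neq0$, so $\partial_t^\alpha u=0$. Proposition~\ref{p2}(ii) gives $u=0$ in $(0,T)\times U$.
\item On $\omega=(0,T)\times U$ we now have $\partial_t^\alpha u=0$ and $e\neq0$, so $(-\Delta)^su=0$. Proposition~\ref{p2}(i) gives $u=0$ in $M$, as claimed.
\end{itemize}

\medskip
\textbf{Step 2.} We claim that $ev=0$ for every $v\in N^\perp$. By Step~1, $v=0$ in $(0,\epsilon)\times\mathcal O_1$. If $\phi\in C_0^\infty((0,T)\times E)$, then $\partial_t^\alpha\phi$ is supported in $[0,T]\times E$, and therefore
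$$L_1\phi=\Box\phi+d\,\partial_t^\alpha\phi+e\,(-\Delta)^s\phi=L_2\phi\quad\text{in all of }M.$$
By \eqref{key}, $L_1\phi\in N$, so $\langle v,L_1\phi\rangle=0$. Thus, for any open set $\omega\subset(0,T)\times E$ where $v$ vanishes,
\begin{equation}\label{ev}
\langle dv,\partial_t^\alpha\phi\rangle+\langle ev,(-\Delta)^s\phi\rangle=0,\qquad\phi\in C_0^\infty(\omega).
\end{equation}
Again we use three sets in turn.
\begin{itemize}
\item For $\omega=(0,\epsilon)\times V_1$, the first term of \eqref{ev} is zero, because $d=0$ on $[0,T]\times V_1$. Proposition~\ref{p2}(i) gives $ev=0$ in $(0,\epsilon)\times\R^n$.
\item For $\omega=(0,\epsilon)\times V_2$, the second term is now zero. Proposition~\ref{p2}(iii) gives $dv=0$ in $(0,T)\times V_2$, and so $v=0$ there by \eqref{h2}.
\item For $\omega=(0,T)\times V_2$, the first term is now zero. Proposition~\ref{p2}(i) gives $ev=0$ in $M$, as claimed.
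\end{itemize}

\medskip
\textbf{Step 3.} It remains to read off the coefficients. Let $\phi\in C_0^\infty((0,T)\times B_{R_0})$ and $v\in N^\perp$. By Step~2 and \eqref{h1}, $v=0$ in $(0,T)\times B_{R_0}$, while $P_1\phi+d_1\partial_t^\alpha\phi$ vanishes in the rest of $M$. Hence
$$\langle v,L_1\phi\rangle=\langle v,P_1\phi+d_1\partial_t^\alpha\phi\rangle+\langle ev,(-\Delta)^s\phi\rangle=0.$$
So $L_1\phi\in(N^\perp)^\perp=N$, and \eqref{key} yields
\begin{equation}\label{id}
(P_1-P_2)\phi+(d_1-d_2)\,\partial_t^\alpha\phi=0,\qquad\phi\in C_0^\infty((0,T)\times B_{R_0}).
\end{equation}
Both terms are continuous, so we may evaluate \eqref{id} at any point $(t_0,x_0)\in(0,T)\times B_{R_0}$.

Choose first $\phi\geq0$, supported in $\{t<t_0\}$, with $\phi(t_0/2,x_0)>0$. At $(t_0,x_0)$ the first term of \eqref{id} is zero, and $\partial_t^\alpha\phi<0$ by \eqref{kt}. Hence $d_1=d_2$ at this point, and \eqref{id} reduces to $(P_1-P_2)\phi(t_0,x_0)=0$ for every $\phi\in C_0^\infty((0,T)\times B_{R_0})$. Now let $\phi$ coincide near $(t_0,x_0)$ with one of the polynomials
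$$(t-t_0)^2,\qquad(x-x_0)_i(x-x_0)_j,\qquad t-t_0,\qquad(x-x_0)_i,\qquad 1\leq i,j\leq n.$$
As $(t_0,x_0)$ is arbitrary, $c_\ell>0$ and $a_\ell$ is symmetric, the first two choices give $c_1=c_2$ and $a_1=a_2$ in $(0,T)\times B_{R_0}$. The last two then give $B_1=B_2$ there. These equalities extend to $[0,T]\times\overline{B_{R_0}}$ by continuity, and they hold on $[0,T]\times E$ by \eqref{coe} and the assumption on $d_1,d_2$. Theorem~\ref{t1} is proved.\qed

\end{document}
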